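\documentclass{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,parskip,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RRR{\mathbf{R}}
\newcommand\LLL{\mathbf{L}}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Cyc{Z}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Kzero{K_0}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\Hom{Hom}
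\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rad{rad}

\title{A sharp Riemann--Roch theorem for coherent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the relative tensor triangular Chow groups of a coherent algebra of finite global dimension on a complex variety can be from the graded pieces of its Grothendieck group. On a scheme, a cycle that vanishes in the graded Grothendieck group is killed, up to torsion, by relations of one dimension more. We prove that for a coherent algebra and a cycle of codimension~$c$, relations of $\lceil c/2\rceil$ dimensions more suffice. This bound is optimal for every~$c$, already for noncommutative crepant resolutions. In particular, Riemann--Roch holds for all such algebras in codimension at most two, and fails in every higher codimension. We also compute the groups for orbifolds, answering two questions of Belmans and Klein.
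\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{BK}, Belmans and Klein attached cycle groups~$\Cyc^\Delta_p(X,\cA)$ and Chow groups~$\CH^\Delta_p(X,\cA)$ to a scheme~$X$ with a coherent, possibly noncommutative, $\cO_X$-algebra~$\cA$. Their construction is a case of Klein's relative version~\cite{Klein-relative} of Balmer's tensor triangular Chow groups~\cite{Balmer,Klein-chow}. When~$\cA$ has finite global dimension, a cycle is a combination of simple modules at points of~$X$, and there is a surjection
\begin{equation}
  \label{eq:cycle-map}
  \CH^\Delta_p(X,\cA)\to\gr_p\Kzero(\cA)
\end{equation}
onto a graded piece of the filtration by dimension of support. Their computations for orders take place in codimension at most one, where~\eqref{eq:cycle-map} is bijective by definition. For~$\cA=\cO_X$, it is bijective up to torsion in every codimension. This consequence of the Riemann--Roch theorem~\cite[\S18.3]{Fulton} is what allows one to pass between cycles and K-theory. It carries over to Azumaya algebras, whose K-theory agrees rationally with that of their centre~\cite{TV}.

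We find the form that this statement takes for an arbitrary algebra of finite global dimension on a quasi-projective complex scheme. Rational equivalence of $p$-cycles uses relations supported in dimension~$p+1$. Write~$\CH^{\Delta,r}_p(X,\cA)$ for the quotient obtained by allowing relations supported in dimension~$p+r$. Our main result, theorem~\ref{theorem:main}, is that
\begin{equation}
  \label{eq:main}
  \CH_p^{\Delta,\lceil c/2\rceil}(X,\cA)\otimes\QQ\;\cong\;\gr_p\Kzero(\cA)\otimes\QQ,
  \qquad c=\dim X-p\geq1.
\end{equation}
By theorem~\ref{theorem:sharp}, the number~$\lceil c/2\rceil$ cannot be lowered for any~$p$ and~$c$. Hence~\eqref{eq:cycle-map} is a rational isomorphism in codimension two, and in particular for all algebras of finite global dimension on surfaces, but in no higher codimension in general. The failure occurs in familiar examples. We exhibit a noncommutative~$\PP^3$ whose Grothendieck group has rank~$4$ and whose group of zero-cycles modulo rational equivalence has rank at least~$11$.

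The main tool is a factorization
\begin{equation}
  \id_\cA=\sum\nolimits_i a_i\circ\varepsilon_i\circ b_i
\end{equation}
in a category of K-theoretic correspondences over~$X$. Here each~$\varepsilon_i$ is an idempotent algebraic cycle on a smooth variety over~$X$ which cuts out an intersection complex. The factor~$1/2$ in~\eqref{eq:main} comes from the support condition for these complexes. Corti and Hanamura~\cite{CH} construct such idempotents in general under conjectures on algebraic cycles. We need no conjectures, because~$\cA$ has only finitely many simple modules at each point. Several ideas in the proof have earlier sources. The induction on supports is modelled on Bloch and Srinivas~\cite{BS}. Detecting summands by intersection forms on fibres is due to de Cataldo and Migliorini~\cite{dCM}. Singling out intersection complexes and their analogues by a Krull--Schmidt argument appears in~\cite{JMW,Wildeshaus}. Our argument uses rational coefficients and the ground field~$\CC$, and we make no claim about torsion or about algebras of infinite global dimension.

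We proceed as follows. Section~\ref{section:preliminaries} fixes notation for Chow groups and correspondences. In section~\ref{section:factorization} we construct the factorization, and in section~\ref{section:main} we deduce~\eqref{eq:main}, together with a form of Gersten's conjecture for Grothendieck groups of noncommutative regular local rings. Section~\ref{section:examples} contains the examples showing that the bound is optimal. In section~\ref{section:orbifolds} we treat the orders coming from orbifolds, for which~\eqref{eq:cycle-map} is always a rational isomorphism. This answers the two questions in~\cite[\S7.3]{BK}.

\section{Preliminaries}
\label{section:preliminaries}
This section collects standard material. Our references are~\cite{BK} for Chow groups of coherent algebras, and~\cite{CG,CH,Fulton} for correspondences.

\begin{convention}
Throughout, $X$ is a quasi-projective scheme of dimension~$n$ over~$\CC$, and~$\cA$ is a coherent $\cO_X$-algebra whose sections over affine opens have finite global dimension. Modules are right modules. Smooth varieties may be disconnected and of mixed dimension. Chow groups of schemes and stacks, (co)homology and constructible sheaves have rational coefficients.
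\end{convention}

\subsection{Relative tensor triangular Chow groups}
Let~$\coh_{\leq p}\cA$ be the category of coherent $\cA$-modules with support of dimension at most~$p$. The images of the groups~$\Kzero(\coh_{\leq p}\cA)$ filter~$\Kzero(\cA)=\Kzero(\coh\cA)$, and we write~$\gr_p\Kzero(\cA)$ for the graded pieces. By~\cite[\S5.2]{BK} there is an exact sequence
\begin{equation}
  \Kzero(\coh_{\leq p-1}\cA)\to\Kzero(\coh_{\leq p}\cA)\xrightarrow{q}\Cyc_p^\Delta(X,\cA)\to0,
\end{equation}
and~$\Cyc_p^\Delta(X,\cA)$ is free on the simple $\cA_x$-modules, where~$x$ runs over the points of dimension~$p$.

\begin{definition}
For~$r\geq0$ we set
\begin{equation}
  \CH_p^{\Delta,r}(X,\cA)=\Cyc_p^\Delta(X,\cA)\big/q\bigl(\ker(\Kzero(\coh_{\leq p}\cA)\to\Kzero(\coh_{\leq p+r}\cA))\bigr).
\end{equation}
\end{definition}

For~$r=0$ this is the cycle group, for~$r=1$ it is the group~$\CH_p^\Delta(X,\cA)$ of~\cite{BK}, and for~$r\geq n-p$ it is~$\gr_p\Kzero(\cA)$. These are the $\Kzero$-terms on the successive pages of the coniveau spectral sequence of~$\cA$.

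\subsection{Correspondences over a base}
A \emph{regular pair}~$T=(Y,\cB)$ consists of a projective morphism~$f\colon Y\to X$ and a coherent $\cO_Y$-algebra~$\cB$ of finite global dimension. We abbreviate the pair~$(X,\cA)$ to~$\cA$. If~$Y$ is smooth, we abbreviate~$(Y,\cO_Y)$ to~$Y$ and call it a \emph{smooth pair}.

For regular pairs~$T$ and~$T'$, let~$\Hom(T,T')$ be the rational Grothendieck group of coherent $\cB$-$\cB'$-bimodules on~$Y\times Y'$ with support in~$Y\times_XY'$. By d\'evissage it is spanned by bimodules on the scheme~$Y\times_XY'$. Composition is the convolution
\begin{equation}
  [F]\circ[E]=\bigl[\RRR p_{13*}\bigl(p_{12}^*E\otimes^\LLL_{p_2^*\cB'}p_{23}^*F\bigr)\bigr].
\end{equation}
The tensor product is bounded because~$\cB'$ has finite global dimension, and~$p_{13}$ is proper on its support. We obtain a $\QQ$-linear category in which direct sums are disjoint unions.

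For a closed subset~$Z\subset X$, let~$\GG_Z(T)$ be the rational Grothendieck group of coherent $\cB$-modules supported on~$f^{-1}Z$. Convolution makes~$\GG_Z$ a covariant functor, and~$\GG_Z\to\GG_W$ is a natural transformation for~$Z\subset W$.

A morphism is \emph{supported over} a closed subset~$V\subset X$ if it is a combination of bimodules supported on the preimage of~$V$. Such morphisms form a two-sided ideal. We write~$\cF_m$ for the ideal of morphisms supported over some closed subset of dimension at most~$m$. Thus~$\cF_{-1}=0$, and~$\cF_n$ contains every morphism.

\subsection{Smooth pairs and their realization}
\label{subsection:realization}
The Riemann--Roch isomorphism~$\tau$ of~\cite[\S18.3]{Fulton} gives identifications, for smooth pairs,
\begin{equation}
  \GG_Z(Y)=\CH_*(f^{-1}Z),\qquad\Hom(Y,Y')=\CH_*(Y\times_XY').
\end{equation}
The first is~$\tau$ and the second is~$\td(Y)^{-1}\cap\tau$. They take convolution to the usual composition and action of cycles, defined by refined intersection. Indeed, localized Chern characters are multiplicative and commute with pullback, and~$\tau$ commutes with proper pushforward; compare~\cite[theorem~5.11.11]{CG}.

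In particular, morphisms between smooth pairs are graded. For connected~$Y$, a cycle of dimension~$\dim Y+i$ has \emph{degree}~$i$, and it sends $j$-cycles to $(j+i)$-cycles. Only finitely many degrees occur in each~$\Hom(Y,Y')$.

Set~$\rho(Y)=\RRR f_*\omega_Y$, where~$\omega_Y=\QQ[2\dim Y]$ on each component. A morphism~$u$ of degree~$i$ has a \emph{realization}
\begin{equation}
  \rho(u)\colon\rho(Y)\to\rho(Y')[-2i],
\end{equation}
compatible with composition and with restriction to open subsets of~$X$; see~\cite[\S2]{CH} or~\cite[\S8.6]{CG}. Thus~$\rho$ maps~$\End(Y)$ to the finite-dimensional algebra~$\bigoplus_i\Hom(\rho(Y),\rho(Y)[-2i])$. For a closed embedding~$i\colon Z\to X$, the cycle class map
\begin{equation}
  \label{eq:cycle-class}
  \CH_j(f^{-1}Z)\to\HH_{2j}^{\mathrm{BM}}(f^{-1}Z)=\HH^{-2j}(Z,i^!\rho(Y))
\end{equation}
commutes with the action of correspondences.

An idempotent~$\varepsilon\in\End(Y)$ of degree zero cuts out a summand~$\rho(Y,\varepsilon)$ of~$\rho(Y)$. By the decomposition theorem~\cite[th\'eor\`eme~6.2.5]{BBD}, this is a finite sum of shifts of simple perverse sheaves~$\IC(V,L)$. We call the irreducible closed subsets~$V$ that occur the \emph{supports} of~$\varepsilon$.

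\begin{definition}
An \emph{$m$-cover} is a smooth pair of pure dimension~$m$, each of whose components is generically finite over its image in~$X$.
\end{definition}

\begin{lemma}
\label{lemma:cover}
If~$Y$ is an $m$-cover, then~$\End(Y)/\cF_{m-1}$ is a finite-dimensional semisimple algebra concentrated in degree zero. An endomorphism of~$Y$ with zero realization lies in~$\cF_{m-1}$.
\end{lemma}
\begin{proof}
The quotient is the product, over the generic points~$\eta$ of~$f(Y)$, of the algebras of zero-cycles on~$Y_\eta\times_\eta Y_\eta$. Each factor is the endomorphism algebra of the permutation representation of the Galois group of~$\eta$ on the geometric fibre. Up to shift, this representation is the local system~$\rho(Y)$ near~$\eta$.
\end{proof}

\section{A factorization of the identity}
\label{section:factorization}
In this section we express the identity of~$\cA$ through algebraic cycles on smooth varieties. For smooth pairs~$Y$ and~$Y'$, let~$\cI(Y,Y')$ consist of the morphisms that factor through a finite sum of copies of~$\cA$. This is an ideal in the category of smooth pairs. We shall prove the following.

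\begin{proposition}
\label{proposition:factorization}
There are finitely many irreducible closed subsets~$V_i\subset X$, of dimensions~$d_i$, together with $d_i$-covers~$Y_i$ with image~$V_i$ and idempotents~$\varepsilon_i\in\cI(Y_i,Y_i)$ of degree zero, such that
\begin{enumerate}
  \item $\rho(Y_i,\varepsilon_i)\cong\IC(V_i,L_i)[d_i]$ for a local system~$L_i$ on a dense open subset of~$V_i$;
  \item $\id_\cA=\sum_ia_i\varepsilon_ib_i$ for some morphisms~$b_i\colon\cA\to Y_i$ and~$a_i\colon Y_i\to\cA$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lemma:devissage}
Let~$u$ be a morphism whose source or target is a finite sum of copies of~$\cA$. Suppose that~$u$ is supported over~$V$, with~$\dim V\leq m$. Then, modulo~$\cF_{m-1}$, it factors through an $m$-cover whose image is contained in~$V$. Consequently~$\id_\cA$ factors through a smooth pair.
\end{lemma}
\begin{proof}
We treat a morphism~$u\colon(Y,\cB)\to\cA$. The case of source~$\cA$ is symmetric, and sums of copies of~$\cA$ are handled by taking disjoint unions.

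Represent~$u$ by bimodules supported over~$V$, and let~$x\in V$ be a point of dimension~$m$. Put~$\overline{\cA}_x=\cA_x/\rad\cA_x$. By d\'evissage, localizing at~$x$ gives a class of $\cB$-$\overline{\cA}_x$-bimodules on the fibre~$Y_x$. Choose a finite extension~$\kappa$ of~$\CC(x)$ such that~$\overline{\cA}_x\otimes_{\CC(x)}\kappa$ is a product of matrix algebras over~$\kappa$. Extending scalars to~$\kappa$ and restricting them again multiplies classes by~$[\kappa:\CC(x)]$. So the localized class is a rational combination of bimodules~$F\otimes_\kappa S$, where~$F$ is a coherent left $\cB$-module on~$Y_\kappa$ and~$S$ is a simple module over~$\overline{\cA}_x\otimes\kappa$.

Let~$Y'$ be a projective resolution of the normalization of~$\overline{\{x\}}$ in~$\kappa$. Extend~$F$ to a coherent module on~$Y\times_XY'$, and~$S$ to a coherent module on~$Y'$. These define morphisms~$(Y,\cB)\to Y'\to\cA$. Their composite is supported over~$\overline{\{x\}}$, and it localizes to~$F\otimes_\kappa S$ because the fibre of~$Y'$ over~$x$ is~$\Spec\kappa$.

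Take one copy of~$Y'$ for each term and each~$x$, and subtract the resulting composite from~$u$. The difference vanishes at all points of~$V$ of dimension~$m$, so it lies in~$\cF_{m-1}$ by the localization sequence. The last assertion follows by descending induction on~$m$.
\end{proof}

We will repeatedly use the following fact. If an element~$u$ of a $\QQ$-algebra is algebraic and not nilpotent, then~$u\QQ[u]$ contains a nonzero idempotent.

\begin{lemma}
\label{lemma:ideal}
Let~$Y$ be a smooth pair.
\begin{enumerate}
  \item The homogeneous components of a morphism in~$\cI$ belong to~$\cI$.
  \item Every element of~$\cI(Y,Y)$ is algebraic over~$\QQ$.
  \item An idempotent~$e\in\cI(Y,Y)$ with~$\rho(e)=0$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since~$\id_\cA$ factors through a smooth pair, every morphism in~$\cI$ is a composite of two morphisms in~$\cI$. The operator~$D$ which multiplies a homogeneous morphism by its degree satisfies~$D(uv)=D(u)v+uD(v)$. It therefore preserves~$\cI$. The projections onto the homogeneous components are polynomials in~$D$.

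(2) If~$ba$ is algebraic, then so is~$ab$. It thus suffices to treat~$u\in\End(\cA^{\oplus s})$. Let~$V$ be closed of dimension at most~$m$. The endomorphisms supported over~$V$ have finite-dimensional image in~$\End(\cA^{\oplus s})/\cF_{m-1}$. Indeed, $V$ has finitely many points~$x$ of dimension~$m$, and each algebra~$\overline{\cA}_x^{\mathrm{op}}\otimes_{\CC(x)}\overline{\cA}_x$ has finitely many simple modules. This image is stable under multiplication by~$u$. Hence for every~$v\in\cF_m$ there is a nonzero polynomial~$\varphi$ with~$\varphi(u)v\in\cF_{m-1}$. Starting from~$v=\id$ and repeating~$n+1$ times gives a nonzero polynomial that kills~$u$.

(3) We show that~$e\in\cF_m$ implies~$e\in\cF_{m-1}$. Write~$e=vu$ with~$u\colon Y\to\cA^{\oplus s}$. Then~$e=v(ue)$ and~$ue\in\cF_m$. By lemma~\ref{lemma:devissage} we have~$e\equiv ab$ modulo~$\cF_{m-1}$, where~$b\colon Y\to Y'$ and~$a\colon Y'\to Y$ for an $m$-cover~$Y'$. The morphism~$bea$ has zero realization, so it lies in~$\cF_{m-1}$ by lemma~\ref{lemma:cover}. Therefore~$e=e^3\equiv a(bea)b\equiv0$.
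\end{proof}

The next lemma detects a support by means of an algebraic correspondence.

\begin{lemma}
\label{lemma:detect}
Let~$\varepsilon$ be an idempotent of degree zero on a smooth pair~$Y$, and let~$V$ be a support of~$\varepsilon$, of dimension~$m$. Let~$W$ be smooth, with a projective surjection onto~$f^{-1}V$. Write~$g\colon W\to Y$ for the graph and~$g^{\mathrm t}\colon Y\to W$ for its transpose. Then~$g^{\mathrm t}\varepsilon g\notin\cF_{m-1}$.
\end{lemma}
\begin{proof}
It is enough to show that~$\rho(g^{\mathrm t}\varepsilon g)$ is nonzero on the stalks at a Zariski dense set of closed points of~$V$. Shrink~$X$ and choose a morphism~$X\to\mathbb{A}^m$ which is generically finite on~$V$. For general~$s\in\mathbb{A}^m$, the fibres~$Y_s$ and~$W_s$ are smooth and~$V_s$ is finite and nonempty. Up to shift, $\rho(Y)$ restricts to~$\rho(Y_s)$ on~$X_s$. Fix~$x\in V_s$, and let~$I$ be the image of the map from the costalk to the stalk of~$\rho(Y_s)$ at~$x$,
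\begin{equation}
  \label{eq:intersection-form}
  \HH_*(Y_x)\to\HH^*(Y_x).
\end{equation}
By naturality~$\varepsilon I\subset I$. The restriction of~$\rho(Y,\varepsilon)$ to~$X_s$ has a skyscraper summand at~$x$, so~$\varepsilon I\neq0$.

The map~\eqref{eq:intersection-form} factors through the cohomology of a smooth compactification~$\overline{Y_s}$. The variety~$W_x$ is smooth and projective, and it surjects onto~$Y_x$. By~\cite[proposition~8.2.7]{Deligne}, a class in~$\HH^*(\overline{Y_s})$ which vanishes on~$W_x$ vanishes on~$Y_x$. Dually, $\HH_*(W_x)$ and~$\HH_*(Y_x)$ have the same image in~$\HH_*(\overline{Y_s})$.

On stalks at~$x$, the morphism~$\rho(g)$ is the Gysin map of~$W_x\to Y_s$ followed by restriction to~$Y_x$. Its image is therefore~$I$. The morphism~$\rho(g^{\mathrm t})$ is pullback from~$Y_x$ to~$W_x$, so it is injective on~$I$. Since~$0\neq\varepsilon I\subset I$, the composite is nonzero.
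\end{proof}

We call a nonzero idempotent of degree zero \emph{primitive} if it is not a sum of two nonzero orthogonal idempotents of degree zero.

\begin{lemma}
\label{lemma:primitive}
Let~$\varepsilon\in\cI(Y,Y)$ be primitive. Then~$\varepsilon$ has a single support~$V$, say of dimension~$m$. Moreover, $\varepsilon$ factors through an idempotent~$\varepsilon'\in\cI(Y',Y')$ of degree zero, where~$Y'$ is an $m$-cover with image~$V$ and~$\rho(Y',\varepsilon')\cong\IC(V,L)[m]$ for some~$L$.
\end{lemma}
\begin{proof}
By lemma~\ref{lemma:ideal}(3), there is at least one support. Let~$V$ be any of them, let~$m=\dim V$, and take~$g$ as in lemma~\ref{lemma:detect}. Both~$g$ and~$g^{\mathrm t}$ are supported over~$V$, and~$\varepsilon$ factors through copies of~$\cA$. Lemma~\ref{lemma:devissage} thus gives congruences
\begin{equation}
  \varepsilon g\equiv ac_1,\qquad g^{\mathrm t}\varepsilon\equiv c_2b\pmod{\cF_{m-1}},
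\end{equation}
with~$a\colon Y'\to Y$ and~$b\colon Y\to Y'$, for an $m$-cover~$Y'$ lying over~$V$. We use a disjoint union to obtain the same~$Y'$ in both. Then~$g^{\mathrm t}\varepsilon g\equiv c_2(b\varepsilon a)c_1$, so~$b\varepsilon a\notin\cF_{m-1}$.

The algebra~$\End(Y')/\cF_{m-1}$ is concentrated in degree zero. We may therefore replace~$a$ and~$b$ by homogeneous components of opposite degrees and retain~$b\varepsilon a\notin\cF_{m-1}$. This algebra is also semisimple. After composing~$b$ with an endomorphism of degree zero, we may therefore assume that~$b\varepsilon a$ is not nilpotent.

It follows that~$u=\varepsilon ab\varepsilon$ has degree zero and is not nilpotent. It is algebraic, so~$u\QQ[u]$ contains a nonzero idempotent, which equals~$\varepsilon$ by primitivity. Hence~$uv=\varepsilon$ for some~$v=\varepsilon v\varepsilon$ of degree zero. Put~$a'=\varepsilon a$ and~$b'=bv$. Then~$a'b'=\varepsilon$, the morphism~$\varepsilon'=b'a'\in\cI$ is an idempotent of degree zero, and~$\varepsilon=a'\varepsilon'b'$.

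The realizations of~$a'$ and~$b'$ identify~$\rho(Y,\varepsilon)$ with a shift of~$\rho(Y',\varepsilon')$. So every support of~$\varepsilon$ is contained in~$V$. As~$V$ was an arbitrary support, it is the only one. Finally, $\rho(Y')$ is concentrated in degree~$-2m$ over a dense open subset of~$V$. Thus every simple summand of~$\rho(Y',\varepsilon')$ occurs with shift~$m$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{proposition:factorization}]
By lemma~\ref{lemma:devissage}, $\id_\cA=\Phi\Psi$ with~$\Psi\colon\cA\to Y$ and~$\Phi\colon Y\to\cA$ for a smooth pair~$Y$. Let~$R=\End(Y)$, and let~$e=\Psi\Phi$. This is an idempotent in~$\cI$, but it need not be homogeneous.

Among the idempotents of degree zero in~$\cI(Y,Y)$, choose~$e_0$ such that~$\rho(Y,e_0)$ has as many simple summands as possible. Put~$N=(1-e_0)\cI(Y,Y)(1-e_0)$. By lemma~\ref{lemma:ideal}(1), $N$ is spanned by its homogeneous elements. We claim that all elements of~$N$ are nilpotent.

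A homogeneous element of nonzero degree is nilpotent because the grading is bounded. A non-nilpotent element of degree zero would give a nonzero idempotent of degree zero in~$N$. This idempotent has nonzero realization by lemma~\ref{lemma:ideal}(3), and adding it to~$e_0$ would contradict maximality. So the realizations of the homogeneous elements of~$N$ form a multiplicatively closed set of nilpotent elements in a finite-dimensional algebra. By Levitzki's theorem they span a nilpotent algebra. Every idempotent in~$N$ therefore has zero realization, and is zero. As the elements of~$N$ are algebraic, the claim follows.

In~$R/Re_0R$, the idempotent~$e$ equals the nilpotent element~$(1-e_0)e(1-e_0)$. Hence~$e\in Re_0R$. By lemma~\ref{lemma:ideal}(3), the number of terms in an orthogonal decomposition of~$e_0$ in degree zero is bounded by the number of simple summands of~$\rho(Y)$. So~$e_0$ is a finite sum of primitive idempotents, all of which lie in~$\cI$. Apply lemma~\ref{lemma:primitive} to each of them and substitute in~$\id_\cA=\Phi e\Psi$.
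\end{proof}

\section{Riemann--Roch for a coherent \texorpdfstring{$\cO_X$}{OX}-algebra}
\label{section:main}
In this section we transfer the support condition for intersection complexes to Chow groups, and deduce the main theorem. The transfer rests on the fact that multiplicities of simple $\cA$-modules can be read off in homology.

\begin{lemma}
\label{lemma:homological}
Let~$Y$ be a smooth pair, let~$Z\subset X$ be closed and nonempty, and let~$\beta\in\GG_Z(Y)$ have zero class in~$\HH_*^{\mathrm{BM}}(f^{-1}Z)$. For every~$u\in\cI(Y,Y)$, the element~$u\beta$ comes from~$\GG_{Z'}(Y)$ for a closed subset~$Z'\subset Z$ of smaller dimension.
\end{lemma}
\begin{proof}
The morphism~$u$ factors through copies of~$\cA$, and~$\Hom(Y,\cA)$ is spanned by coherent $f^*\cA$-modules~$E$ on~$Y$. It suffices to show that~$\gamma=\RRR f_*(\beta\otimes^\LLL_{\cO_Y}E)\in\GG_Z(\cA)$ has zero multiplicities at each generic point~$x$ of~$Z$.

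This may be checked on an \'etale neighbourhood of~$x$. Idempotents lift in a finite algebra over a henselian ring. We may therefore assume that~$\cA_x/\rad\cA_x$ is a product of matrix algebras over~$\CC(x)$, and that a primitive idempotent of the $k$th factor lifts to an idempotent section~$e_k$ of~$\cA$. We may also assume that~$Z$ is irreducible.

The multiplicity of the $k$th simple module in~$\gamma$ is now the $\cO_{X,x}$-length of~$\gamma e_k=\RRR f_*(\beta\otimes^\LLL Ee_k)$. The sheaf~$Ee_k$ is perfect because~$Y$ is smooth. By~\cite[theorem~18.3]{Fulton}, this length is the coefficient of~$[Z]$ in
\begin{equation}
  \tau(\gamma e_k)=f_*\bigl(\ch(Ee_k)\cap\tau(\beta)\bigr).
\end{equation}
The right side vanishes in~$\HH_*^{\mathrm{BM}}(Z)$, whereas~$[Z]$ does not. So the coefficient is zero.
\end{proof}

\begin{proposition}
\label{proposition:vanishing}
Let~$(Y,\varepsilon)$ be one of the pairs~$(Y_i,\varepsilon_i)$ of proposition~\ref{proposition:factorization}, and let~$Z\subset X$ be closed with~$\dim Z\leq p<n$. Then
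\begin{equation}
  \varepsilon\CH_j(f^{-1}Z)=0\qquad\text{for }2j\geq n+p.
\end{equation}
\end{proposition}
\begin{proof}
Write~$\rho(Y,\varepsilon)=\IC(V,L)[d]$, where~$d=\dim Y=\dim V\leq n$. If~$V\subset Z$, then~$d\leq p<j$ and there are no $j$-cycles. Otherwise~$Z\cap V$ is a proper closed subset of~$V$. Then~$i^!\IC(V,L)$ lies in perverse degrees at least~$1$ on~$Z$, by~\cite[corollaire~1.4.24]{BBD}. Its cohomology sheaves, and hence its hypercohomology groups, vanish in degrees at most~$-p$. Since~$d-2j\leq-p$, we get from~\eqref{eq:cycle-class} that
\begin{equation}
  \varepsilon\HH_{2j}^{\mathrm{BM}}(f^{-1}Z)=\HH^{d-2j}(Z,i^!\IC(V,L))=0.
\end{equation}

We now use induction on~$\dim Z$, starting from the empty set. A class~$\beta=\varepsilon\beta$ in~$\CH_j(f^{-1}Z)$ is homologically trivial. By lemma~\ref{lemma:homological} it comes from some~$\beta'\in\CH_*(f^{-1}Z')$ with~$\dim Z'<\dim Z$. It then also comes from~$\varepsilon\beta'_j$, where~$\beta'_j$ is the component of dimension~$j$. This class is zero by induction.
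\end{proof}

\begin{theorem}
\label{theorem:main}
Let~$X$ be a quasi-projective complex scheme of dimension~$n$, and let~$\cA$ be a coherent $\cO_X$-algebra of finite global dimension. Let~$0\leq p<n$ and~$r=\lceil(n-p)/2\rceil$. Every element of~$\Kzero(\coh_{\leq p}\cA)$ whose image in~$\Kzero(\cA)$ is torsion already has torsion image in~$\Kzero(\coh_{\leq p+r}\cA)$. Consequently the natural map
\begin{equation}
  \CH_p^{\Delta,r}(X,\cA)\otimes\QQ\to\gr_p\Kzero(\cA)\otimes\QQ
\end{equation}
is an isomorphism.
\end{theorem}
\begin{proof}
Let~$\alpha\in\GG_Z(\cA)$, with~$\dim Z\leq p$, map to zero in~$\GG_X(\cA)$. With the notation of proposition~\ref{proposition:factorization}, put
\begin{equation}
  \beta_i=\varepsilon_ib_i\alpha\in\CH_*(f_i^{-1}Z),\qquad\text{so that}\qquad\alpha=\sum\nolimits_ia_i\beta_i.
\end{equation}
By proposition~\ref{proposition:vanishing}, the components of~$\beta_i$ have dimension at most~$\lfloor(n+p-1)/2\rfloor=p+r-1$. By naturality, $\beta_i$ vanishes in~$\CH_*(Y_i)$. A rational equivalence witnessing this involves finitely many subvarieties of~$Y_i$, each of dimension at most~$p+r$.

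Let~$W$ be the union of~$Z$ and the images in~$X$ of all these subvarieties. It is closed of dimension at most~$p+r$. Each~$\beta_i$ vanishes in~$\GG_W(Y_i)$, and hence~$\alpha$ vanishes in~$\GG_W(\cA)$.
\end{proof}

\begin{corollary}
The map~$\CH_p^\Delta(X,\cA)\to\gr_p\Kzero(\cA)$ is a rational isomorphism for~$p\geq n-2$. In particular, it is a rational isomorphism for all~$p$ when~$\dim X\leq2$.
\end{corollary}
\begin{proof}
For~$p=n$ this holds by definition. For~$p=n-1$ and~$p=n-2$ we have~$r=1$.
\end{proof}

For a local ring of a smooth variety, Quillen's solution of Gersten's conjecture~\cite[\S7, theorem~5.11]{Quillen} shows that a module of codimension~$c\geq1$ has zero class among the modules of codimension at least~$c-1$. We obtain a noncommutative counterpart.

\begin{corollary}
Suppose that~$X$ is irreducible and that~$\cA$ has support~$X$. Let~$x\in X$ be such that~$\Kzero(\cA_x)$ is generated by~$[\cA_x]$, for instance because~$\cA_x$ is a local ring. Then a finitely generated $\cA_x$-module~$M$ of codimension~$c\geq1$ has torsion class in the Grothendieck group of finitely generated modules of codimension at least~$\lfloor c/2\rfloor$.
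\end{corollary}
\begin{proof}
The class~$[M]\in\Kzero(\cA_x)$ is a multiple of~$[\cA_x]$ and vanishes at the generic point, so it is zero. After shrinking~$X$, the module~$M$ extends to a module of dimension~$n-c$ with zero class in~$\Kzero(\cA)$. Apply theorem~\ref{theorem:main} and localize at~$x$.
\end{proof}

\section{The failure of Riemann--Roch for orders}
\label{section:examples}
In this section we show that theorem~\ref{theorem:main} cannot be improved, even for very well-behaved algebras.

\subsection{Noncommutative crepant resolutions}
\begin{theorem}
\label{theorem:sharp}
Let~$p\geq0$, $c\geq1$ and~$w=\lceil c/2\rceil-1$. There is a normal Gorenstein variety~$X$ of dimension~$p+c$, with a noncommutative crepant resolution~$\cA$, such that
\begin{equation}
  \CH_p^{\Delta,w}(X,\cA)\otimes\QQ\to\gr_p\Kzero(\cA)\otimes\QQ
\end{equation}
is not injective. In particular, for~$c\geq3$ the kernel of~\eqref{eq:cycle-map} need not be torsion.
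\end{theorem}
\begin{proof}
For~$w=0$ take affine space with its structure sheaf. Assume~$w\geq1$. Let~$X_0$ be the affine cone over the Segre embedding of~$\PP^w\times\PP^w$, which has dimension~$2w+1$. The total space~$Y_0$ of~$\cO(-1)^{\oplus w+1}$ on~$\PP^w$ is a crepant resolution of~$X_0$, which contracts only the zero section. The pullback of~$\bigoplus_{i=0}^w\cO(i)$ is a tilting bundle on~$Y_0$. Indeed, it generates by Beilinson's theorem, and~$\HH^{>0}(Y_0,\cO(j))=0$ for~$j\geq-w$. Its endomorphism algebra is a noncommutative crepant resolution in the sense of~\cite{VdB}.

Let~$B$ be a point if~$c=2w+1$, and~$B=\PP^1$ if~$c=2w+2$. Put
\begin{equation}
  f\colon Y=Y_0\times B\times\mathbb{A}^p\to X=X_0\times B\times\mathbb{A}^p,
\end{equation}
and let~$\cA$ be the pullback to~$X$ of the endomorphism algebra. The tilting equivalence is $\cO_X$-linear, so it identifies~$\GG_Z(\cA)$ with~$\GG_Z(Y)$ for every~$Z$.

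Fix~$b\in B$ and let~$E=\PP^w\times\{b\}\times\mathbb{A}^p$. Its image in~$X$ has dimension~$p$, so~$\cO_E$ defines a $p$-cycle on~$(X,\cA)$. By the Koszul resolution, the zero section has class~$(1-[\cO(1)])^{w+1}=0$ in~$\Kzero(Y_0)$. Hence~$[\cO_E]=0$ in~$\Kzero(Y)$.

Suppose that the cycle vanishes in~$\CH_p^{\Delta,w}(X,\cA)\otimes\QQ$. Then~$[\cO_E]=\beta$ in~$\GG_W(Y)$, where~$\dim W\leq p+w$ and~$\beta$ is supported over a subset of dimension at most~$p-1$. The support of~$\beta$ in~$Y$ has dimension less than~$p+w$. Taking the component of dimension~$p+w$ of~$\tau$ gives~$[E]=0$ in~$\CH_{p+w}(f^{-1}W)$.

If~$B$ is a point, then~$f^{-1}W$ has dimension~$p+w$, so this is impossible. If~$B=\PP^1$, the only possible subvariety of dimension~$p+w+1$ in~$f^{-1}W$ is~$\PP^w\times\PP^1\times\mathbb{A}^p$. No nonzero multiple of~$E$ is a principal divisor on it, so this is again impossible.
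\end{proof}

\subsection{A noncommutative projective space}
Consider a general three-dimensional linear system of quadric surfaces, parametrized by~$X=\PP^3$, and let~$\cA$ be its sheaf of even Clifford algebras. The system has no base points. The associated graded Clifford algebra is therefore Artin--Schelter regular with Hilbert series~$(1-t)^{-4}$, and~$(X,\cA)$ is its noncommutative projective spectrum~\cite{LeBruyn}. The algebra~$\cA$ has finite global dimension, and its derived category has a full exceptional collection of length four~\cite[theorem~5.5]{Kuznetsov}. The system contains exactly ten quadrics of rank two, and none of smaller rank.

\begin{proposition}
For this algebra, $\Kzero(\cA)\cong\mathbb{Z}^4$, whereas~$\CH_0^\Delta(X,\cA)$ has rank at least~$11$.
\end{proposition}
\begin{proof}
Let~$x$ be one of the ten points. Over~$\widehat{\cO}_{X,x}$, the quadratic form is the sum of a hyperbolic plane and a binary form~$Q$ which vanishes only at the closed point. In terms of the even and odd parts of the Clifford algebra of~$Q$, this gives
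\begin{equation}
  \widehat{\cA}_x\cong\begin{pmatrix}C_0(Q)&C_1(Q)\\C_1(Q)&C_0(Q)\end{pmatrix}.
\end{equation}
There are two simple modules~$S_+$ and~$S_-$, both of dimension one, corresponding to the diagonal idempotents~$e_+$ and~$e_-$. At every non-maximal prime, $Q$ takes a unit value, so~$e_+$ and~$e_-$ become equivalent there.

Let~$\delta_x\colon\Cyc_0^\Delta(X,\cA)\to\mathbb{Z}$ be the multiplicity of~$S_+$ minus that of~$S_-$. Rational equivalence is generated by the boundaries of $\mathrm{K}_1$-classes at generic points of curves~\cite[\S5.2]{BK}. At~$x$, such a boundary is a combination of classes~$[\operatorname{coker}\psi]-[\ker\psi]$, where~$\psi$ is a generically invertible endomorphism of a one-dimensional $\cA_x$-module~$M$. The multiplicity of~$S_\pm$ in this class is the index of~$\psi$ on~$\widehat{M}e_\pm$. The index depends only on the localizations at the one-dimensional primes. There~$\widehat{M}e_+$ and~$\widehat{M}e_-$ are isomorphic, compatibly with~$\psi$. So~$\delta_x$ descends to~$\CH_0^\Delta(X,\cA)$.

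The Euler characteristic descends as well, because~$X$ is projective. These eleven homomorphisms are independent, as one sees by evaluating them on the ten modules~$S_+$ and on a simple module at any other point.
\end{proof}

\section{The case of orbifolds}
\label{section:orbifolds}
Belmans and Klein ask whether the Chow groups of an hereditary order can be recovered from its orbifold curve by commutative means, and how the tensor triangular Chow groups of an orbifold compare with those of Vistoli~\cite{Vistoli}. In this section we deduce the answers, in any dimension, from the Riemann--Roch theorem for stacks.

Let~$\cX$ be a smooth separated Deligne--Mumford stack over~$\CC$ with quasi-projective coarse space~$\pi\colon\cX\to X$. It is a quotient stack and has a generating vector bundle~$\mathcal{V}$, by~\cite{Kresch}. Put~$\cA=\pi_*\mathcal{E}nd(\mathcal{V})$. There is an $\cO_X$-linear equivalence~$\coh\cX\cong\coh\cA$, and hereditary orders on smooth complex curves arise in this way~\cite{CI}. Thus~$\CH_p^\Delta(X,\cA)$ is the relative Chow group for the action of the derived category of~$X$ on that of~$\cX$. Write~$I\cX$ for the inertia stack.

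\begin{theorem}
For every~$p\geq0$ there are isomorphisms
\begin{equation}
  \CH_p(I\cX)\otimes\CC\;\cong\;\CH_p^\Delta(X,\cA)\otimes\CC\;\cong\;\gr_p\Kzero(\cA)\otimes\CC.
\end{equation}
In particular, Vistoli's group~$\CH_p(\cX)\otimes\CC$ is the direct summand corresponding to the identity section of~$I\cX$.
\end{theorem}
\begin{proof}
For a separated quotient Deligne--Mumford stack~$\mathcal{Z}$ with quasi-projective coarse space, there is an isomorphism~$\Kzero(\coh\mathcal{Z})\otimes\CC\cong\CH_*(I\mathcal{Z})\otimes\CC$ which commutes with closed embeddings~\cite{Toen,KS}. Apply it to the closed substacks of~$\cX$ of dimension at most~$p$, and pass to the colimit. Since~$I\cX\to\cX$ is finite, we get
\begin{equation}
  \Kzero(\coh_{\leq p}\cA)\otimes\CC\cong\Bigl(\Cyc_p(I\cX)\oplus\bigoplus\nolimits_{j<p}\CH_j(I\cX)\Bigr)\otimes\CC,
\end{equation}
compatibly with increasing~$p$. Hence~$\Cyc_p^\Delta(X,\cA)\otimes\CC\cong\Cyc_p(I\cX)\otimes\CC$. For every~$r\geq1$, the kernel of the map from level~$p$ to level~$p+r$ consists exactly of the $p$-cycles on~$I\cX$ that are rationally equivalent to zero.
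\end{proof}

Klein~\cite{Klein-product} constructs an intersection product on tensor triangular Chow groups under a hypothesis of Gersten type. Even for orbifolds, where Riemann--Roch holds, the tensor product does not induce such a product in general.

\begin{example}
Let~$\cX$ be the weighted projective stack~$\PP(1,1,2)$. Let~$C$ and~$D$ be the curves defined by the two coordinates of weight one. They meet transversally in the point with stabilizer~$\mu_2$. The sheaves~$\cO_C$ and~$\cO_C(1)$ define the same cycle. Their derived tensor products with~$\cO_D$ are the trivial and the sign character at that point. The trace of~$-1\in\mu_2$ on the derived fibre is a homomorphism~$\Kzero(\cX)\to\mathbb{Z}$, and by the Koszul resolution it takes the values~$4$ and~$-4$ on these two sheaves. They therefore differ in~$\CH_0^\Delta(X,\cA)\otimes\QQ$. So no product on the Chow groups computes the tensor product of all objects whose supports meet properly.
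\end{example}

\end{document}
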